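\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asser}[theorem]{Assertion}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Cap}{{\rm cap}}
\newcommand{\Hess}{{\rm Hess}\,}

\begin{document}

\title[First integrals and Kramers' law at low friction]
{First integrals of interacting particles in a generic vessel, with
application to Kramers' law at low friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an analytic interaction between $N$ classical particles, such as
the Lennard-Jones one. We prove that, in a $C^2$-generic vessel, the
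energy is the only conserved quantity with finite Dirichlet form. We
deduce that the Langevin dynamics converges, as the friction vanishes,
to a diffusion on the graph of the energy. This gives Kramers'
low-friction formula for the transition time between two wells, for any
number of particles, with no ergodicity assumption and no auxiliary
noise.
\end{abstract}

\maketitle

\section{Introduction}

We have two aims. The first is to determine the conserved quantities of
a system of interacting particles enclosed in a vessel. The second is to
compute the rate at which such a system crosses a potential barrier when
it is weakly coupled to a heat bath.

Consider $N$ particles in a bounded region $\Omega\subset\bb R^d$,
$d\ge2$. They are reflected elastically at the wall, and otherwise move
according to the Hamiltonian
\[
\mc H(q,p)\;=\;\frac12\,|p|^2\;+\;U(q)\;,\qquad q,\,p\in\bb R^n\;,
\quad n=Nd\;.
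\]
Statistical mechanics presumes that the energy is the only conserved
quantity. The difficulty of this statement depends on the regularity
required of a conserved quantity. Analytic first integrals of perturbed
integrable systems were studied by Poincar\'e and Fermi \cite{Po,Fe}.
Integrals which are polynomial in the momenta have been excluded for
generic geodesic flows \cite{KM} and for hard balls \cite{Sm}. For
measurable integrals the statement is the ergodic hypothesis. It is
known for typical systems of hard balls \cite{Si}, and it fails for open
sets of smooth Hamiltonians \cite{MM}. Tang and Li \cite{TL} recently
proved it for $C^1$-generic volume-preserving diffeomorphisms, a class
in which the dynamics can be modified freely near any point of the phase
space.

In the presence of a weak noise, the relevant class lies between these
extremes. In the Dirichlet principle of Landim, Mariani and Seo
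\cite{LMS}, the cost of a test function is its Dirichlet form plus a
term which measures its variation along the antisymmetric part of the
generator. When this part is large, only first integrals with finite
Dirichlet form keep a bounded cost. The same class governs other
problems with a large incompressible drift \cite{BHN,CKRZ}. Its elements
need not be continuous, so that neither power series nor the analysis of
individual orbits apply to them.

Our first result, Theorem \ref{t1}, states that for a generic vessel of
class $C^2$ every such first integral is a function of the energy. The
interaction is fixed and is not perturbed. The number of particles, the
density and the energy are arbitrary, and the vessel need not be convex.
\smallskip

The second part of the article concerns the Langevin dynamics
\begin{equation}
\label{sde}
dq_t\;=\;p_t\,dt\;,\qquad
dp_t\;=\;-\nabla U(q_t)\,dt\;-\;\gamma\,p_t\,dt
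\;+\;\sqrt{2\gamma\epsilon}\,dB_t\;,
\end{equation}
with elastic reflection at the wall. Here $\gamma$ is the friction,
$\epsilon$ the temperature, and $U$ has two wells separated by a barrier
of height $H$.

Kramers \cite{Kr} found two formulae for the transition time between the
wells. The first one holds at fixed friction and involves the Hessian of
$U$ at the saddle point. It was proved in \cite{BEGK} for reversible
diffusions, in \cite{LMS} for non-reversible elliptic ones with a Gibbs
measure, and in \cite{HHS,LRS} for \eqref{sde} in the whole space. See
\cite{NG} for the non-Gibbsian case.

The second formula concerns the limit $\gamma\to0$, in which the slow
step is the diffusion of the energy. For one degree of freedom it
follows from the averaging principle \cite{FW,FWe1}. Borkovec and Berne
\cite{BB} extended it formally to molecules, assuming that the
Hamiltonian motion equidistributes on the energy surfaces; see also
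\cite{HTB}. For a double well, the predicted mean transition time is
\begin{equation}
\label{kr}
\frac{Z_1}{n\,\gamma}\,
\Big(\frac1{\Gamma_1(H)}+\frac1{\Gamma_2(H)}\Big)\,e^{H/\epsilon}\;,
\end{equation}
where $Z_1$ is the partition function of the initial well and
$\Gamma_k(H)$ is the phase volume of the $k$-th well below the barrier.
To our knowledge, the rigorous derivations of the energy diffusion with
several degrees of freedom either assume equidistribution or enforce it
by a second, energy-preserving noise \cite{FWe2,DLPS}. In Theorems
\ref{t2} and \ref{t3} we prove the averaging principle and \eqref{kr}
for the dynamics \eqref{sde} itself, in a generic vessel.
\smallskip

The proof of Theorem \ref{t1} has three steps. At a generic vessel, a
first integral survives all small deformations of the wall. Random
corrugations of the wall then show that, at a collision, it cannot
depend on the direction of the colliding particle. Finally, near
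tangential collisions this property is compatible with a finite
Dirichlet form only for functions of the energy. The first step adapts
the semicontinuity argument of \cite{AB}. Small-scale random
perturbations which act independently along an orbit are also the tool
of \cite{TL}. The monotone variation of the randomness in the second
step is in the spirit of Wegner's estimate \cite{We}.

\section{Notation and Results}
\label{sec2}

Fix $d\ge2$, $N\ge1$, and let $n=Nd$. Write $q=(q_1,\dots,q_N)$,
$q_i\in\bb R^d$, and $z=(q,p)$. When particle $i$ is singled out, we
write $q=(x,q')$, where $x=q_i$ and $q'\in\bb R^{n-d}$ lists the other
positions, and we denote the other momenta by $p'$. The coordinates of
$x\in\bb R^d$ are $x^{(1)},\dots,x^{(d)}$. All vessels lie in a fixed
open ball $\mc B\subset\bb R^d$.

\smallskip\noindent{\bf The potential.} We use the following conditions.
\begin{itemize}
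\item[(P1)] $U\colon\bb R^n\to\bb R\cup\{+\infty\}$ is continuous,
finite when the $N$ points are distinct, and real-analytic on
$\{U<\infty\}$.

\item[(P2)] If $N\ge2$, then for each $i$ there is a configuration $q'$
of distinct points such that the vectors $\nabla_{q'}U(x,q')$,
$x\notin\{q_j:j\ne i\}$, do not all lie in one affine hyperplane of
$\bb R^{n-d}$.

\item[(P3)] There is a unit vector $e\in\bb R^d$ such that
$\sum_ie\cdot\nabla_{q_i}U\ge0$ on $\mc B^N\cap\{U<\infty\}$.
\end{itemize}
Condition (P3) holds if the external force is absent or uniform.
Conditions (P1) and (P2) hold for
\[
U(q)\;=\;U_0(q)\;+\;\sum_{i<j}u_{ij}(q_i-q_j)\;,
\]
whenever $U_0$ is analytic on $\bb R^n$ and each $u_{ij}$ is analytic on
$\bb R^d\setminus\{0\}$ and tends to $+\infty$ at the origin. Indeed,
suppose that $a\cdot\nabla_{q'}U(x,q')$ does not depend on $x$ and that
$a_j\ne0$. Then $a_j\cdot\nabla u_{ij}$ is bounded near the origin, so
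that $u_{ij}(ta_j)$ stays bounded as $t\downarrow0$, which is absurd.
This class contains the Lennard-Jones and the repulsive Coulomb
interactions.

\smallskip\noindent{\bf Vessels.} Let $\mf V$ be the set of functions
$G\in C^2(\overline{\mc B})$ which are positive on $\partial\mc B$,
negative somewhere, and satisfy $\nabla G\ne0$ on $\{G=0\}$. It is an
open subset of $C^2(\overline{\mc B})$, which we norm by the largest
supremum of the partial derivatives of order at most two. A subset of
$\mf V$ is \emph{residual} if it contains a countable intersection of
dense open sets. Residual sets are dense.

The vessel is $\Omega=\{G<0\}$, and $\nu=\nabla G/|\nabla G|$ is the
outward normal to its wall. The phase space is
\[
\mc X_G\;=\;\{(q,p):q\in\Omega^N\,,\ U(q)<\infty\,,\ p\in\bb R^n\}\;.
\]
A particle which reaches the wall with velocity $v$ leaves it with
velocity $v-2(v\cdot\nu)\nu$. We call this event a \emph{collision}. By
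Lemma \ref{l1}, the resulting Hamiltonian flow $\varphi_t$ is defined
almost everywhere and preserves the Lebesgue measure.

\smallskip\noindent{\bf First integrals.} A function
$f\colon\mc X_G\to\bb R$ is a \emph{Sobolev first integral} if
$f\circ\varphi_t=f$ a.e.\ for each $t$, and if $f$ and its weak gradient
$\nabla_pf$ are square integrable on $\{\mc H<E\}$ for every $E$.

\begin{theorem}
\label{t1}
Assume {\rm (P1)} and {\rm (P2)}. There is a residual set
$\mf V_U\subset\mf V$ with the following property. If $G\in\mf V_U$ and
$f$ is a Sobolev first integral, then
$f\in W^{1,2}_{\rm loc}(\mc X_G)$, and $\nabla f$ is a multiple of
$\nabla\mc H$ at almost every point whose trajectory meets the wall.

If {\rm (P3)} also holds, then, for almost every $E$, $f$ is a.e.\
constant on each connected component of $\{\mc H=E\}$.
\end{theorem}

\begin{remark}
The theorem is false if $C^2$ is replaced by $C^k$ with $k$ large. Take
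$N=1$, $d=2$, $U=0$. Every sufficiently smooth table with positive
curvature has a Whitney-smooth family of invariant curves of positive
measure \cite{La,Poe}, and hence a Lipschitz first integral which is not
a function of the energy. We do not claim that the flow is ergodic for
$G\in\mf V_U$.
\end{remark}

Section \ref{sec3} constructs the dynamics and its linearization,
Section \ref{sec4} defines the set $\mf V_U$, and Section \ref{sec5}
proves Theorem \ref{t1}. The results on the Langevin dynamics are stated
in Section \ref{sec6} and proved in Sections \ref{sec7} and \ref{sec8}.

\section{The reflected dynamics}
\label{sec3}

Fix $G\in\mf V$, $\epsilon>0$, $\gamma\ge0$, and let
$\mu(dz)=Z^{-1}e^{-\mc H(z)/\epsilon}dz$ be the Gibbs probability measure
on $\mc X_G$.

\smallskip\noindent{\bf Regular trajectories.} As the noise is additive,
\eqref{sde} can be solved path by path from one collision to the next. A
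trajectory is \emph{regular} on $[0,T]$ if it touches the wall finitely
many times, and each time with a single particle, whose incoming
velocity satisfies $v\cdot\nu>0$.

Regular trajectories are stable, by Gronwall's inequality and
transversality. More precisely, if $T$ is not a collision time,
regularity persists under small changes of the initial point and of
$\gamma$, uniformly small changes of the forcing, and $C^1$-small
changes of $G$. The collision times, the collision states and the final
state vary continuously. When $\gamma=0$, they are $C^1$ functions of
the initial point and of any finite number of linear parameters in $G$,
and $\varphi_T$ is symplectic.

For $\gamma=0$, results like the next one go back to \cite{MPPP}.

\begin{lemma}
\label{l1}
Let $X_t=(q_t,p_t)$ start from $\mu$. Almost surely, $X$ is regular on
every bounded interval. The measure $\mu$ is stationary.
\end{lemma}

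\begin{proof}
Let $\zeta$ be the supremum of the times up to which $X$ is regular.
Suppose for the moment that, for a.e.\ $t$,
\begin{equation}
\label{sub}
\bb P_\mu[X_t\in\cdot\;,\ t<\zeta]\;\le\;\mu(\cdot)\;.
\end{equation}
The energy does not jump at collisions, and
\begin{equation}
\label{ito}
d\mc H(X_t)\;=\;\gamma\,(n\epsilon-|p_t|^2)\,dt
\;+\;\sqrt{2\gamma\epsilon}\;p_t\cdot dB_t\;.
\end{equation}
Since $\mc H$ is bounded below, it is a.s.\ bounded on
$[0,\zeta\wedge T)$. For small $\delta$, each collision contributes at
least $1$ to
\[
\frac1\delta\int_0^{\zeta\wedge T}\sum_i|p_i\cdot\nabla G(q_i)|\,
\mathbf 1\{G(q_i)>-\delta\}\,dt\;.
\]
By \eqref{sub}, the mean of this variable is bounded uniformly in
$\delta$. By Fatou's lemma, finitely many collisions occur before
$\zeta\wedge T$.

Hence, on $\{\zeta\le T\}$, the contact at time $\zeta$ is tangential or
involves two particles. The momenta are $1/3$-H\"older after the last
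collision. In both cases, for all small $\delta$, the trajectory spends
the interval $[\zeta-\delta,\zeta)$ in the set
\[
\bigcup_i\{G(q_i)>-\delta^{5/4}\}\;\cup\;
\bigcup_{i\ne j}\{G(q_i)\wedge G(q_j)>-\delta^{3/4}\}\;,
\]
whose measure is $O(\delta^{5/4})$. By \eqref{sub} and Fatou's lemma,
$\bb P_\mu[\zeta\le T]=0$. Then \eqref{sub} is an equality, and by right
continuity it holds for every $t$.

For $\gamma=0$, \eqref{sub} holds because $\varphi_t$ is injective and
preserves volume and energy where it is defined. This proves the lemma
in that case. For $\gamma>0$ and $h>0$, let $X^h$ be the process which
follows $\varphi_t$, except that at the times of a Poisson process of
rate $\gamma/h$ the momentum $p$ is replaced by
\begin{equation}
\label{kick}
e^{-h}p\;+\;\sqrt{\epsilon\,(1-e^{-2h})}\;\mf g\;,
\end{equation}
with $\mf g$ an independent standard Gaussian vector. This process
preserves $\mu$. By the theorems of Donsker and Skorokhod we may assume
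that, along any given sequence $h\to0$, a.s.\ and locally uniformly, $h$
times the Poisson process converges to $\gamma t$ and the sum of the
Gaussian terms converges to $\sqrt{2\gamma\epsilon}\,B_t$. By Gronwall's
inequality and transversality, $X^h_t\to X_t$ at every $t<\zeta$ which
is not a collision time. This gives \eqref{sub}.
\end{proof}

From here to the end of Section \ref{sec5}, $\gamma=0$. By time
reversal, the flow is defined for all $t\in\bb R$.

\smallskip\noindent{\bf Jacobi fields.} A Jacobi field along the
trajectory of $z$ is a function $\xi(t)=D\varphi_t(z)\,\xi(0)$. We write
$\xi=(Y,\dot Y)$. Between collisions, $\ddot Y=-(\Hess U)(q_t)\,Y$. By
Taylor's formula and Gronwall's inequality, if the energy is at most $E$
and $I$ is an open interval of length $\kappa$ without collisions,
\begin{equation}
\label{obs}
\sup_{t\in I}|\xi(t)|^2\;\le\;C(\kappa,E)\int_I|Y(t)|^2\,dt\;.
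\end{equation}

Suppose that particle $i$ hits the wall at $x$, with incoming and
outgoing velocities $v$, $v^+$. The variations of the collision time and
of the collision point are
\begin{equation}
\label{y}
\varsigma\;=\;-\frac{Y^-_i\cdot\nu}{v\cdot\nu}\;,\qquad
y\;=\;Y^-_i+\varsigma\,v\;=\;Y_i^++\varsigma\,v^+\;.
\end{equation}
The vector $y$ is tangent to the wall. It vanishes exactly when $Y_i^-$
is a multiple of $v$, or, equivalently, when $Y_i^+$ is a multiple of
$v^+$.

Let $S$ be the second fundamental form at $x$, that is, the restriction
of $\Hess G/|\nabla G|$ to the tangent space. The normal varies by $Sy$.
Thus $\xi^+=D_S\,\xi^-$ for a symplectic matrix $D_S$ which depends on
$S$ only through the term
\begin{equation}
\label{curv}
-2\,\big[\,(v\cdot Sy)\,\nu+(v\cdot\nu)\,Sy\,\big]
\end{equation}
in $\dot Y_i^+$. Let
$\omega(\xi_1,\xi_2)=\dot Y_1\cdot Y_2-Y_1\cdot\dot Y_2$, where in this
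formula the indices label two fields.

\begin{lemma}
\label{l2}
Let $S_1$, $S_2$ be symmetric forms on the tangent space, and let $y_1$,
$y_2$ be associated by \eqref{y} to incoming vectors $\xi_1$, $\xi_2$.
Then
\[
\omega(D_{S_1}\xi_1,D_{S_2}\xi_2)\;-\;\omega(\xi_1,\xi_2)
\;=\;-2\,(v\cdot\nu)\;y_2\cdot(S_1-S_2)\,y_1\;.
\]
\end{lemma}

\begin{proof}
Let $b$ be the vector \eqref{curv} with $Sy$ replaced by $(S_1-S_2)y_1$.
As $D_{S_2}$ is symplectic, the left-hand side equals
$b\cdot(y_2-\varsigma_2v^+)$. Since $v^+\cdot\nu=-v\cdot\nu$ and $v$,
$v^+$ have the same tangential part, $b\cdot v^+=0$. It remains to use
$\nu\cdot y_2=0$.
\end{proof}

\noindent{\bf The Jacobi field of a first integral.} Let
$m(dz)=e^{-\mc H(z)}dz$, a finite measure on $\mc B^N\times\bb R^n$. Let
$\bb K$ be the Hilbert space with norm
\[
\|f\|^2\;=\;\int\big(f^2+|\nabla_pf|^2\big)\,dm\;.
\]
The first integrals of the vessel $G$ with finite norm, extended by zero
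outside $\mc X_G$, form a closed subspace $\mc I_G$. Denote by $\Pi_G$
the orthogonal projection on it, and let $V_f=(\nabla_pf,-\nabla_qf)$.

\begin{lemma}
\label{l3}
Let $\mc C\subset\mc X_G$ be compact. There is a constant $C$ such that
$\|\nabla f\|_{L^2(\mc C)}\le C\|f\|$ for all $\tilde G\in\mf V$
uniformly close to $G$ and all $f\in\mc I_{\tilde G}$. Moreover, for
$f\in\mc I_G$ and every $t$,
\begin{equation}
\label{jac}
V_f(\varphi_tz)\;=\;D\varphi_t(z)\,V_f(z)\quad\text{for a.e.\ $z$}\;.
\end{equation}
\end{lemma}

\begin{proof}
Near $\mc C$ and for times $|t|\le s$, with $s>0$ small, the flow does
not meet the wall, and $\partial q_s/\partial p=s\bb I+O(s^3)$ is
invertible. The fields $\partial/\partial p$ and their images under
$\varphi_s$ therefore span $\bb R^{2n}$. By invariance, $f$ has square
integrable derivatives along both families. This proves the first claim.
Near a.e.\ $z$, $\varphi_t$ is a symplectic $C^1$ diffeomorphism, and
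\eqref{jac} is the chain rule applied to $f\circ\varphi_t=f$.
\end{proof}

We call $D\varphi_t(z)V_f(z)$ the \emph{Jacobi field of $f$}. For a.e.\
$z$, its first component is $Y(t)=\nabla_pf(\varphi_tz)$ for a.e.\ $t$.

\section{Generic vessels}
\label{sec4}

Let $\mf V_U$ be the set of $G\in\mf V$ with the following properties.
\begin{itemize}
\item[(G1)] For every $f\in\mc I_G$, $\|\Pi_{\tilde G}f-f\|\to0$ as
$\tilde G\to G$ in $C^2$.

\item[(G2)] Along almost every trajectory, the points of the wall at
which collisions occur are pairwise distinct.

\item[(G3)] If $N\ge2$, then for each $i$, each non-empty open subset
$O$ of the wall, and a.e.\ $q'$, the vectors
$\nabla_{q'}U(x,q')-\nabla_{q'}U(\tilde x,q')$, $x,\tilde x\in O$, span
$\bb R^{n-d}$.
\end{itemize}
We show that each of them holds on a residual set.

\begin{lemma}
Property {\rm (G1)} holds on a residual set.
\end{lemma}

\begin{proof}
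We claim that $G\mapsto\|\Pi_Gg\|$ is upper semicontinuous for each
$g\in\bb K$. Let $G_k\to G$, with flows $\varphi^k$. After passing to a
subsequence, assume that $\|\Pi_{G_k}g\|\to\ell$ and that
$f_k=\Pi_{G_k}g$ converges weakly to some $f$. The function $f$ vanishes
outside $\mc X_G$. For $\psi\in C_c(\mc X_G)$,
\[
\int f_k\,\psi\,dm\;=\;\int f_k\,(\psi\circ\varphi^k_t)\,dm\;.
\]
By stability, $\psi\circ\varphi^k_t\to\psi\circ\varphi_t$ a.e., both
functions being extended by zero. Hence $f\in\mc I_G$, and
\[
\ell^2\;=\;\lim_k\<f_k,g\>\;=\;\<f,\Pi_Gg\>\;\le\;\ell\,\|\Pi_Gg\|\;,
\]
as claimed.

The continuity points of a semicontinuous function form a residual set.
As $\bb K$ is separable, there is a residual set at whose points
$\|\Pi_Gg\|$ is continuous for all $g$. At such a point, for
$f\in\mc I_G$, we have
$\|f-\Pi_{\tilde G}f\|^2=\|f\|^2-\|\Pi_{\tilde G}f\|^2\to0$.
\end{proof}

Property (G2) is an analogue of a generic property of periodic billiard
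rays \cite{PS}. Its proof requires two facts on \emph{free}
trajectories, that is, maximal solutions of Newton's equation without
the wall. A state $z$ is \emph{$i$-flexible} if its free trajectory
satisfies:
\begin{itemize}
\item[(a)] if $q_j(\tau)=q_i(0)$ for some $j$ and some $\tau>0$, then
$p_j(\tau)$ is a positive multiple of $p_i(0)$;

\item[(b)] for each $j$ there is a vector $b\perp p_i(0)$ such that the
Jacobi field with $Y(0)=0$, $\dot Y_i(0)=b$ and $\dot Y_k(0)=0$,
$k\ne i$, satisfies $Y_j(t)\wedge p_j(t)\ne0$ except at isolated times.
\end{itemize}

\begin{lemma}
\label{l5}
Almost every state is $i$-flexible.
\end{lemma}

\begin{proof}
Since $d\ge2$, the free trajectories on which some $p_k$ vanishes, or
two particles occupy the same point at the same time, fill a null set.
We show that any other trajectory contains at most countably many states
violating (a). By Fubini's theorem in flow boxes, (a) then holds a.e.

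Otherwise, for some $j$, there are uncountably many pairs $t<\tau$ such
that $q_i(t)=q_j(\tau)$ and $p_j(\tau)$ is not a positive multiple of
$p_i(t)$. One of these pairs is a limit of others. The paths of $i$ and
$j$ are regular analytic arcs, so they overlap near this pair. Their
arc-length parametrizations thus satisfy $c_i(s_0+s)=c_j(s_1-s)$ for
small $s$, the sign being imposed by the velocities. By analyticity the
identity persists as $s$ grows, that is, as $t$ increases and $\tau$
decreases, until $t=\tau$. If $i\ne j$, two particles meet. If $i=j$,
the unit tangent equals its opposite. Both are impossible.

For (b), it suffices that the analytic function $Y_j\wedge p_j$ is not
identically zero. If $j=i$, this follows from $Y_i(t)=tb+O(t^3)$. If
$j\ne i$, then
\[
Y_j(t)\;=\;-\frac{t^3}6\,A\,b\;+\;O(t^4)\;,\qquad
A=\nabla_{q_j}\nabla_{q_i}U(q)\;.
\]
By (P2) and analyticity, $A\ne0$ for a.e.\ $q$. For a.e.\ $p_i$ there is
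then $b\perp p_i$ with $Ab\ne0$, and $Ab\wedge p_j\ne0$ for a.e.\ $p_j$.
\end{proof}

\begin{lemma}
Property {\rm (G2)} holds on a residual set.
\end{lemma}

\begin{proof}
Let $\rho_T(G)$ be the $m$-measure of the set of $z\in\mc X_G$ for which
two collisions in $[0,T]$ occur at the same point. By stability and
Fatou's lemma, $\rho_T$ is upper semicontinuous. Hence (G2) defines a
countable intersection of open sets, and it remains to prove density.

For each pair of concentric balls with rational center and distinct
rational radii, fix a smooth cutoff $\chi$ equal to $1$ on the smaller
ball and supported in the larger one. Enumerate as $\psi_0,\psi_1,\dots$
the function $\psi_0=1$ and all the functions $\chi$, $x^{(l)}\chi$.
Given $G$, let $G_a=G+\sum_ka_k\psi_k$. The $a_k$ are independent and
uniform on intervals $[-s_k,s_k]$, and $\sum_ks_k\|\psi_k\|_{C^2}$ is as
small as we wish. We prove that $G_a$ satisfies (G2) almost surely.
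Denote by $x_1,x_2,\dots$ the successive collision points of the
trajectory of $z$. Each statement below holds for a.e.\ $(a,z)$ for
which the collisions involved exist.

\smallskip
\emph{The outgoing state at the first collision is flexible for the
colliding particle $i$, and $x_2\ne x_1$.} By Lemma \ref{l5} and the
coarea formula in $a_0$, for a.e.\ $a$ almost every state of the
hypersurface $\{G_a(q_i)=0\}$ is $i$-flexible. The map from $z$ to its
first outgoing state is a submersion, which gives the first claim. If
$x_2=x_1$, the two velocities have normal components of opposite signs,
contradicting (a).

\smallskip
\emph{Some variation $b\perp v^+$ of the outgoing velocity at $x_1$
moves $x_2$ with non-zero speed.} Let the second collision involve
particle $j$ and occur a time $\tau$ after the first one. By \eqref{y},
it suffices that $\tau$ is not one of the isolated times in (b). Take a
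cutoff $\chi$ equal to $1$ near $x_2$ and to $0$ near $x_1$. A small
change of its coefficient leaves the first outgoing state unchanged, and
changes $\tau$ with non-zero derivative. The exceptional values of this
coefficient are thus isolated. The claim follows from Fubini's theorem,
applied to each of the countably many cutoffs.

\smallskip
By invariance of the measure, both statements hold for all pairs of
consecutive collisions.

\smallskip
\emph{If $k\ge3$ and $x_1,\dots,x_{k-1}$ are distinct, then
$x_k\ne x_1$.} Suppose that $x_k=x_1$. Take $\chi$ equal to $1$ near
$x_{k-1}$ and to $0$ near $x_1,\dots,x_{k-2}$. Vary $G_a$ in the
direction $\chi(x)\,c\cdot(x-x_{k-1})$, where $c$ is tangent to the wall
at $x_{k-1}$. The trajectory is unchanged up to the $(k-1)$-th
collision, and the outgoing velocity there varies by
\[
-\frac2{|\nabla G_a|}\,\big[\,(v\cdot c)\,\nu+(v\cdot\nu)\,c\,\big]\;.
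\]
These vectors fill the hyperplane orthogonal to $v^+$. For some $c$,
therefore, $x_k$ moves with non-zero speed while $x_1$ is fixed. So
$x_k-x_1$ vanishes and has a non-zero partial derivative with respect to
one of the coefficients. By Fubini's theorem, such pairs $(a,z)$ form a
null set.

\smallskip
If two collision points of a trajectory coincide, choose such a pair
with the fewest collisions in between, and shift time by a rational
amount so that it begins with $x_1$. By the first and third statements,
this happens only on a null set.
\end{proof}

\begin{lemma}
Property {\rm (G3)} holds on a residual set.
\end{lemma}

\begin{proof}
Fix $i$, let $L=n-d$, and set
\[
\Delta(x_0,\dots,x_L,q')\;=\;
\det\big[\,\nabla_{q'}U(x_k,q')-\nabla_{q'}U(x_0,q')\,\big]_{1\le k\le L}\;.
\]
This function is analytic on the set where each $(x_k,q')$ consists of
distinct points. That set is connected because $d\ge2$, and
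$\Delta\not\equiv0$ by (P2).

For an open ball $\mc D$, consider the $G$ such that either the wall
misses $\overline{\mc D}$, or $\Delta(x_0,\dots,x_L,q')\ne0$ for some
$q'$ and some points $x_k$ of the wall in $\mc D$. They form an open
set. It is also dense. Indeed, if the wall meets $\overline{\mc D}$, add
a small constant to $G$ so that it meets $\mc D$, and choose $L+1$
distinct points of the wall in $\mc D$. Arbitrarily close to them there
are points at which $\Delta\ne0$ for some $q'$, and a small change of
$G$ makes the wall pass through these.

Let $G$ belong to these sets for all $i$ and all rational balls. Then
each $O$ contains points for which $\Delta(x_0,\dots,x_L,\cdot)$ is not
identically zero. By analyticity, this function is non-zero a.e.
\end{proof}

\section{Proof of Theorem \ref{t1}}
\label{sec5}

Fix $G\in\mf V_U$. Multiplying a Sobolev first integral by a smooth,
compactly supported function of $\mc H$ gives an element of $\mc I_G$.
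It is therefore enough to consider $f\in\mc I_G$. Denote its Jacobi
field by $\xi=(Y,\dot Y)$. The theorem rests on two propositions.

\begin{proposition}
\label{p1}
Along almost every trajectory, the vector $y$ associated to $\xi$ by
\eqref{y} vanishes at every collision.
\end{proposition}

\begin{proposition}
\label{p2}
Along almost every trajectory which meets the wall, $\xi$ is a multiple
of $V_{\mc H}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1}]
The first claim follows from Lemma \ref{l3} and Proposition \ref{p2}.
Assume (P3). On a trajectory which never meets the wall,
$\sum_ie\cdot q_i(t)$ is concave and bounded on $\bb R$, hence constant.
Such trajectories lie in the null set $\{\sum_ie\cdot p_i=0\}$. Thus
$\nabla f$ is a multiple of $\nabla\mc H$ a.e.

On $\{p\ne0\}$, use the coordinates $(q,E,u)$ defined by
$p=\sqrt{2(E-U(q))}\,u$, $|u|=1$. The weak derivatives of $f$ in $q$ and
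$u$ vanish. As the unit sphere is connected, for a.e.\ $E$ the function
$f$ is a.e.\ constant above each component of
$\{q\in\Omega^N:U(q)<E\}$. When $E$ is a regular value of $U$, these
correspond to the components of $\{\mc H=E\}$.
\end{proof}

\noindent{\bf A. Proof of Proposition \ref{p1}.} Suppose that the
proposition is false. Given an index $l$ and $0<\kappa<1$, call a
collision \emph{good} if
\[
\mc H\le1/\kappa\;,\qquad v\cdot\nu\ge\kappa\;,\qquad
|y^{(l)}|\ge\kappa\;,
\]
and no other collision occurs in the preceding $\kappa$ units of time.
We may fix $l$ and $\kappa$ such that the trajectories with a good
collision have positive measure.

Let $N_T(z)$ be the number of good collisions in $[\kappa,T]$. Clearly,
$N_T\le T/\kappa$. By \eqref{jac} and the invariance of $m$,
$\int N_T\,dm$ is a positive multiple of $T-\kappa$. Hence there is
$c_0>0$ such that
\begin{equation}
\label{ZT}
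m(\mc Z_T)\;\ge\;c_0\quad\text{for all $T\ge2$}\;,\qquad
\text{where }\ \mc Z_T=\{N_T\ge c_0T\}\;.
\end{equation}

We now modify the linearized equation without modifying the trajectory.
Fix positive numbers $\eta$, $\delta$, $M$, $T$. Let $x_1,\dots,x_K$ be
the collision points of the trajectory of $z$ in $[0,T]$, and
$S_1,\dots,S_K$ the second fundamental forms. Let $\lambda$ be the
uniform probability measure on $\bb T^K$, $\bb T=\bb R/2\pi\bb Z$. For
$\theta\in\bb T^K$, a \emph{$\theta$-field} is a solution of the
linearized equation along this trajectory in which $S_k$ is replaced by
\begin{equation}
\label{Sth}
S_k\;-\;\frac{\eta\cos\theta_k}{|\nabla G(x_k)|}\;
dx^{(l)}\otimes dx^{(l)}\;.
\end{equation}
Let $\Theta(z)$ be the closed set of those $\theta$ for which some
$\theta$-field $\tilde\xi$, with first component $\tilde Y$, satisfies
\begin{equation}
\label{Th}
\int_0^T|\tilde Y(t)-Y(t)|^2\,dt\;\le\;\delta\,T\;,\qquad
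|\tilde\xi(0)|\le M\;,\qquad|\tilde\xi(T)|\le M\;.
\end{equation}
The next assertion shows that $\Theta(z)$ is usually large, and the
following one that it is not large on $\mc Z_T$.

\begin{asser}
\label{a1}
For every $\delta>0$ there exist $\eta$ and $M$ such that, for all $T$,
\[
\int_{\mc X_G}\big[\,1-\lambda(\Theta(z))\,\big]\,m(dz)\;\le\;5\delta\;.
\]
\end{asser}

\begin{proof}
By (G1), choose $\eta$ so that $\|\tilde G-G\|_{C^2}\le2\eta$ implies
$\tilde G\in\mf V$ and $\|\tilde f-f\|\le\delta$, where
$\tilde f=\Pi_{\tilde G}f$. Note that $\|\tilde f\|\le\|f\|$. Apply
Lemma \ref{l3} to a compact set with
$m(\mc X_G\setminus\mc C)<\delta/2$. We obtain $M$ such that, for all
$\tilde G$ uniformly close to $G$,
\begin{equation}
\label{tight}
m\big\{z\in\mc X_{\tilde G}:|V_{\tilde f}(z)|>M/2\big\}\;\le\;\delta\;.
\end{equation}

Fix $T$. By (G2), there are smooth functions
$\chi_1,\dots,\chi_J\colon\bb R^d\to[0,1]$ with disjoint compact
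supports, and a set $\mc E$ with $m(\mc E)\le\delta$, with the following
property. For $z\notin\mc E$, there are distinct indices
$j(1),\dots,j(K)$ such that $\chi_{j(k)}=1$ near $x_k$. To construct
them, take a fine grid of cubes whose faces carry no collision of almost
any trajectory, and let the $\chi_j$ approximate the indicators of the
cubes.

For $r>0$ and $\alpha\in\bb T^J$, define the corrugated vessel
\[
G_\alpha(x)\;=\;G(x)\;+\;\eta\,r^2\sum_{j=1}^J\chi_j(x)\,
\cos\big(x^{(l)}/r+\alpha_j\big)\;.
\]
We let $r\to0$, all other parameters being fixed. Every error term below
is uniform in $\alpha$. We have $G_\alpha-G=O(r^2)$,
$\nabla G_\alpha-\nabla G=O(r)$, and
\begin{equation}
\label{hess}
\Hess(G_\alpha-G)\;=\;-\,\eta\sum_j\chi_j\,
\cos\big(x^{(l)}/r+\alpha_j\big)\;dx^{(l)}\otimes dx^{(l)}\;+\;O(r)\;.
\end{equation}
In particular, $\|G_\alpha-G\|_{C^2}\le2\eta$ for small $r$. Let
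$\varphi^\alpha$ be the flow in the vessel $G_\alpha$, let
$f_\alpha=\Pi_{G_\alpha}f$, and let $\xi^\alpha$ be the Jacobi field of
$f_\alpha$, with first component $Y^\alpha$.

On $\mc X_G\cap\mc X_{G_\alpha}$,
\[
Y^\alpha(t)-Y(t)\;=\;(\nabla_pf_\alpha-\nabla_pf)\circ\varphi^\alpha_t
\;+\;\big[\,\nabla_pf\circ\varphi^\alpha_t-\nabla_pf\circ\varphi_t\,\big]\;.
\]
The first term has norm at most $\delta$ in $L^2(m)$. The second tends
to zero in $L^2(dt\otimes m)$. To see this, approximate $\nabla_pf$ by a
bounded continuous function, and use that the flows preserve $m$ and
that $\varphi^\alpha_t\to\varphi_t$ a.e. By Markov's inequality and
\eqref{tight}, for each $\alpha$ the conditions
\begin{equation}
\label{true}
\int_0^T|Y^\alpha-Y|^2\,dt\;\le\;\frac{\delta T}2\;,\qquad
|\xi^\alpha(0)|\le\frac M2\;,\qquad|\xi^\alpha(T)|\le\frac M2
\end{equation}
hold outside a set of measure $4\delta+o(1)$.

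Fix $z\notin\mc E$ whose trajectory is regular and has no collision at
time $T$. For small $r$, the perturbed trajectory has $K$ collisions, at
points $x_k^\alpha\to x_k$. Let $\tilde x_k$ be the point near $x_k$ at
which its $k$-th free flight, extended if necessary, crosses the
\emph{unperturbed} wall. This point depends only on
$\alpha_{j(1)},\dots,\alpha_{j(k-1)}$, and
$x^\alpha_k-\tilde x_k=O(r^2)$ by transversality. Let
\[
\theta_k(z,\alpha)\;=\;\tilde x_k^{(l)}/r\;+\;\alpha_{j(k)}\;.
\]
Since the indices $j(k)$ are distinct, $\theta(z,\alpha)$ has law
$\lambda$ when $\alpha$ is uniform on $\bb T^J$.

By \eqref{hess} and the continuity of $\Hess G$, the second fundamental
form of the corrugated wall at $x^\alpha_k$ differs from \eqref{Sth} by
$o(1)$. The collision times, states and normals converge as well. Hence
the $\theta(z,\alpha)$-field $\tilde\xi$ with
$\tilde\xi(0)=\xi^\alpha(0)$ satisfies
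\[
\int_0^T|\tilde Y-Y^\alpha|^2\,dt\;+\;|\tilde\xi(T)-\xi^\alpha(T)|^2
\;\le\;o(1)\,|\xi^\alpha(0)|^2\;.
\]
Thus, for $r$ below a threshold which depends only on $z$, \eqref{true}
implies $\theta(z,\alpha)\in\Theta(z)$.

Add to $\mc E$ the set of $z$ whose threshold is less than $r$. Its
measure is $o(1)$. For each $\alpha$, the remaining $z$ for which
$\theta(z,\alpha)\notin\Theta(z)$ have measure at most $4\delta+o(1)$.
Integrate over $\alpha$ and let $r\to0$.
\end{proof}

\begin{asser}
\label{a2}
There is $\delta_0>0$ such that, for all $\delta\le\delta_0$, all $\eta$
and $M$, and all sufficiently large $T$, we have
$\lambda(\Theta(z))\le2/3$ for a.e.\ $z\in\mc Z_T$.
\end{asser}

\begin{proof}
Sums and products below run over the good collisions in $[\kappa,T]$.
The constants $c$, $C$ depend only on $U$, $G$ and $\kappa$. Let
$h=T^{-2/3}$. Let $\sigma$ be the diffeomorphism of $\bb T^K$ which
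replaces $\theta_k$ by $\theta_k+h\sin\theta_k$ at these collisions and
fixes the other coordinates. Its Jacobian
$\mc J=\prod_k(1+h\cos\theta_k)$ satisfies
\[
\int(\mc J-1)^2\,d\lambda\;\le\;(1+h^2/2)^{T/\kappa}-1
\;\longrightarrow\;0\quad\text{as }T\to\infty\;.
\]
Suppose that $\lambda(\Theta(z))>2/3$. For large $T$, uniformly in $z$,
the set $\Theta(z)\cap\sigma^{-1}\Theta(z)$ then has measure at least
$1/4$. Since $N_T\ge c_0T$, Chebyshev's inequality shows that it
contains a point $\theta$ with
\begin{equation}
\label{lln}
\sum_k\sin^2\theta_k\;\ge\;c_0T/4\;.
\end{equation}

Let $\xi_1$ be a $\theta$-field and $\xi_2$ a $\sigma(\theta)$-field
satisfying \eqref{Th}. Denote by $b_k$, $b_{1,k}$, $b_{2,k}$ the values
of $y^{(l)}$ at the $k$-th collision for $\xi$, $\xi_1$, $\xi_2$. The
quantity $\omega(\xi_1,\xi_2)$ is constant between collisions. By Lemma
\ref{l2},
\begin{equation}
\label{wr}
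2M^2\;\ge\;\omega(\xi_1,\xi_2)\Big|_0^T
\;=\;\eta\,h\sum_kw_k\,b_{1,k}\,b_{2,k}\;,
\end{equation}
where
\[
w_k\;=\;\frac{2\,(v\cdot\nu)}{|\nabla G(x_k)|}\;
\frac{\cos\theta_k-\cos(\theta_k+h\sin\theta_k)}h\;\cdot
\]
By Taylor's formula, $c\sin^2\theta_k\le w_k\le C$. Moreover,
\[
b_{1,k}\,b_{2,k}\;\ge\;\tfrac12\,b_k^2
\;-\;\tfrac32\,\big[(b_{1,k}-b_k)^2+(b_{2,k}-b_k)^2\big]\;.
\]
The intervals of length $\kappa$ which precede the good collisions are
disjoint, and on them $\xi$, $\xi_1$, $\xi_2$ solve the same equation.
By \eqref{obs}, \eqref{y} and \eqref{Th}, the sum over $k$ of the last
bracket is at most $C\delta T$. As $|b_k|\ge\kappa$, \eqref{lln} and
\eqref{wr} give
\[
2M^2\;\ge\;\eta\,T^{1/3}\,(c\,c_0-C\delta)\;.
\]
If $\delta\le\delta_0:=c\,c_0/2C$, this is false for large $T$.
\end{proof}

Choose $\delta\le\delta_0$ with $15\,\delta<c_0$, then $\eta$ and $M$ by
Assertion \ref{a1}, and then $T$ by Assertion \ref{a2}. In view of
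\eqref{ZT}, the two assertions yield $c_0/3\le5\delta$. This
contradiction proves Proposition \ref{p1}. \qed

\medskip\noindent{\bf B. Proof of Proposition \ref{p2}.} Fix $i$. Let
$\Sigma$ be the hypersurface of outgoing states of particle $i$: its
position $x$ is on the wall, $p_i\cdot\nu<0$, the other particles are in
$\Omega$, and $U<\infty$. We use on $\Sigma$ the coordinates $(w,u)$,
where
\[
w=(x,E,q',p')\;,\qquad E=\mc H\;,\qquad p_i=s(w)\,u\;,\qquad|u|=1\;,
\]
and $s(w)=(2E-2U-|p'|^2)^{1/2}>0$.

The flow is transversal to $\Sigma$. Near a point of $\Sigma$, $f$ is
therefore the composition of a function
$g\in W^{1,2}_{\rm loc}(\Sigma)$ with the projection along free
trajectories. At a.e.\ point of $\Sigma$, the covector
$Y\cdot dp-\dot Y\cdot dq$ of the outgoing Jacobi field annihilates
$V_{\mc H}$, and its restriction to $\Sigma$ is $dg$. By Proposition
\ref{p1}, $Y_i$ is a multiple of $p_i$, so that the derivative of $g$ in
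$u$ vanishes. The hemisphere $\{u\cdot\nu<0\}$ being connected,
$g=F(w)$ for some $F\in W^{1,2}_{\rm loc}$.

Consider the Jacobi field $\hat\xi=\xi-(\partial_EF)(w)\,V_{\mc H}$
along the trajectory issued from $(w,u)$, and denote its first component
by $Q$. It also has $y=0$ at every collision. Its initial values are
\begin{equation}
\label{init}
Q_i=0\;,\quad\dot Q_i=-\nabla_xF-\beta\,\nu\;,\qquad
Q'=\nabla_{p'}F\;,\quad\dot Q'=-\nabla_{q'}F\;.
\end{equation}
Here $\nabla_x$ is the tangential gradient and $\beta=\beta(w,u)$ is a
scalar. The covector of $\hat\xi$ annihilates $V_{\mc H}$, which
determines $\beta$:
\begin{equation}
\label{beta}
\begin{gathered}
s(w)\,(u\cdot\nu)\,\beta\;=\;-\,\psi(w,u)\;,\quad\text{where}\\
\psi(w,u)\;=\;s(w)\,u\cdot\nabla_xF\;+\;p'\cdot\nabla_{q'}F
\;-\;\nabla_{q'}U\cdot\nabla_{p'}F\;.
\end{gathered}
\end{equation}

\begin{asser}
\label{a3}
For a.e.\ $w$, $\psi(w,u_0)=0$ for every unit vector $u_0$ tangent to
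the wall at $x$.
\end{asser}

\begin{proof}
Let $\tau(w,u)$ be the minimum of $1$ and the time until the next
collision. The map $(w,u,t)\mapsto\varphi_t(w,u)$, $0<t<\tau$, is
injective. Its Jacobian, relative to the surface measure of $\Sigma$, is
$|p_i\cdot\nu|$. Since $\nabla_pf\in L^2(m)$, and since $Q-Y$ is bounded
for fixed $w$, for a.e.\ $w$
\begin{equation}
\label{fin}
\int_{u\cdot\nu<0}|u\cdot\nu|\int_0^{\tau(w,u)}|Q(t)|^2\,dt\;du
\;<\;\infty\;.
\end{equation}
Fix such a $w$ for which, in addition, all previous statements hold for
a.e.\ $u$, and discard the exceptional directions. Suppose that
$\psi(w,u_0)\ne0$. By \eqref{beta}, $|\beta|\ge c/|u\cdot\nu|$ for $u$
near $u_0$. By \eqref{init} and the Jacobi equation, uniformly in $u$,
\[
Q_i(t)\;=\;-\,t\,\beta\,\nu\;+\;O\big(t+t^3|\beta|\big)\;,\qquad
0\le t\le\tau\;.
\]

Assume that $\tau\to0$ along a sequence $u\to u_0$. The other particles
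start at a positive distance from the wall, so that the next collision
eventually involves particle $i$. There, $Q_i(\tau)/(\tau\beta)\to-\nu$,
while the incoming velocity tends to $s(w)\,u_0$, which is non-zero and
orthogonal to $\nu$. This contradicts $y=0$.

Hence $\tau$ is bounded below near $u_0$. By \eqref{obs}, the inner
integral in \eqref{fin} is then at least $c\beta^2$. But
$|u\cdot\nu|^{-1}$ is not integrable near $u_0$, which contradicts
\eqref{fin}.
\end{proof}

Applying the assertion to $u_0$ and $-u_0$, we obtain that, a.e.,
\begin{equation}
\label{two}
\nabla_xF\;=\;0\;,\qquad
p'\cdot\nabla_{q'}F\;=\;\nabla_{q'}U(x,q')\cdot\nabla_{p'}F\;.
\end{equation}
Work in a product neighborhood in which $x$ ranges over a connected open
subset $O$ of the wall. By the first identity, $F$ does not depend on
$x$. If $N\ge2$, then for a.e.\ $(E,q',p')$ the second identity holds
for all $x\in O$, by continuity. Subtracting it at two points of $O$ and
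using (G3) gives $\nabla_{p'}F=0$. Then $p'\cdot\nabla_{q'}F=0$, where
$\nabla_{q'}F$ does not depend on $p'$, and so $\nabla_{q'}F=0$.

Consequently $\psi=0$ and $\beta=0$. By \eqref{init}, $\hat\xi=0$ at
a.e.\ point of $\Sigma$, and hence along the whole trajectory. This
proves Proposition \ref{p2}. \qed

\section{Langevin dynamics in a double-well potential field}
\label{sec6}

We now assume (P1)--(P3), fix $G\in\mf V_U$, and consider the reflected
Langevin dynamics $X_t$ of Lemma \ref{l1}, with $\gamma>0$.

\smallskip\noindent{\bf Assumption W.} For some $H$, the set
$\{q\in\Omega^N:U(q)<H\}$ has exactly two connected components
$\mc W_1$, $\mc W_2$. The sets $\mc W_k\cap\{U<E\}$, $E<H$, and
$\Omega^N\cap\{U<E\}$, $E>H$, are connected or empty.
\smallskip

An example is a molecule with two stable bond lengths. Let $N=2$ and
$U=u(|q_1-q_2|)$, where $u$ is analytic on $(0,\infty)$, tends to
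$+\infty$ at the origin, and has three critical points, two of which are
minima $r_1<r_2$. Assumption W holds in every convex vessel containing a
ball of radius $r_2$: by convexity, a bond can be shortened, moved to
this ball and rotated there. Such vessels contain an open subset of
$\mf V$ if $\mc B$ is large enough.

\smallskip\noindent{\bf The energy diffusion.} Let
$h_k=\inf_{\mc W_k}U$. Let $\bb G$ be the graph formed by the three
edges $I_1=[h_1,H]$, $I_2=[h_2,H]$, $I_3=[H,\infty)$, glued at $H$. The
map $\pi\colon\mc X_G\to\bb G$ sends $z$ to the point $\mc H(z)$ of
$I_k$ if $\mc H(z)<H$ and $q\in\mc W_k$, and to the point $\mc H(z)$ of
$I_3$ otherwise. With $\mc W_3=\Omega^N$, let
\[
\Gamma_k(E)\;=\;{\rm vol}\,\{(q,p):q\in\mc W_k\,,\ \mc H(q,p)<E\}\;,
\qquad E\in I_k\;.
\]
The image $\bar\mu$ of $\mu$ under $\pi$ has density
$Z^{-1}e^{-E/\epsilon}\Gamma_k'(E)$ on $I_k$. Consider the Dirichlet
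form
\begin{equation}
\label{form}
\bar{\mc D}(g)\;=\;\frac{n\epsilon}Z\sum_{k=1}^3\int_{I_k}
g'(E)^2\,\Gamma_k(E)\,e^{-E/\epsilon}\,dE\;.
\end{equation}
Its domain consists of the $g\in L^2(\bar\mu)$ which are locally
absolutely continuous on $\bb G$ minus its two leaves and for which
\eqref{form} is finite. Let $\bar X$ be the associated diffusion. On
$I_k$ its generator is
\[
g\;\longmapsto\;\frac{n\,\epsilon\,e^{E/\epsilon}}{\Gamma_k'(E)}\,
\big(\Gamma_k\,e^{-E/\epsilon}\,g'\big)'\;,
\]
and the gluing condition at $H$ is
$\Gamma_1g_1'+\Gamma_2g_2'=\Gamma_3g_3'$. The leaves and the point at
infinity are inaccessible, since $\int e^{E/\epsilon}\Gamma_k^{-1}dE$
diverges there.

\begin{theorem}
\label{t2}
Fix $\epsilon>0$ and an initial law which is absolutely continuous with
respect to $\mu$. As $\gamma\to0$, the process $\pi(X_{t/\gamma})$
converges in law in $C(\bb R_+,\bb G)$ to $\bar X$, started from the
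image of the initial law.
\end{theorem}

\noindent{\bf Metastability results.} Fix $h_k<a_k<H$, and let
\[
\mc A_k\;=\;\{(q,p):q\in\mc W_k\,,\ \mc H(q,p)\le a_k\}\;,\qquad k=1,2\;.
\]
Consider the stationary process, indexed by $\bb R$. Let $\mc N_T$ be
the largest number of disjoint passages from $\mc A_1$ to $\mc A_2$
contained in $[0,T]$. Define
\[
\Cap_\gamma\;=\;\lim_{T\to\infty}\frac{\bb E_\mu[\mc N_T]}T\;,\qquad
\mc T_\gamma\;=\;\frac{\bb P_\mu[\mc L]}{\Cap_\gamma}\;,
\]
where $\mc L$ is the event that the last visit to $\mc A_1\cup\mc A_2$
before time $0$ was to $\mc A_1$. The first quantity is the
probabilistic form of the capacity between $\mc A_1$ and $\mc A_2$. The
second is the mean transition time: the stationary average of the time
between an arrival in $\mc A_1$, coming from $\mc A_2$, and the next
arrival in $\mc A_2$. For elliptic diffusions, the same ratio gives the
mean hitting time from the equilibrium measure \cite[Section 3]{LMS}.
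Let
\[
Z_1\;=\;(2\pi\epsilon)^{n/2}\int_{\mc W_1}e^{-U(q)/\epsilon}\,dq\;.
\]

\begin{theorem}
\label{t3}
For every $\epsilon>0$,
\begin{equation}
\label{capl}
\lim_{\gamma\to0}\frac\gamma{\Cap_\gamma}\;=\;
\frac Z{n\epsilon}\sum_{k=1}^2\int_{a_k}^H
\frac{e^{E/\epsilon}}{\Gamma_k(E)}\,dE\;.
\end{equation}
Moreover, with $o_\epsilon(1)\to0$ as $\epsilon\to0$,
\begin{equation}
\label{time}
\lim_{\gamma\to0}\gamma\,\mc T_\gamma\;=\;[1+o_\epsilon(1)]\;
\frac{Z_1}n\,\Big(\frac1{\Gamma_1(H)}+\frac1{\Gamma_2(H)}\Big)\,
e^{H/\epsilon}\;.
\end{equation}
\end{theorem}

Two comments on these statements are in order.

\begin{remark}
No non-degeneracy of the minima or of the saddle points is needed. This
matters for molecules, whose potential is invariant under rigid motions.
In contrast with the formula at fixed friction, the prefactor does not
involve the Hessian at the saddle point, and it depends on the phase
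volume of both wells.
\end{remark}

\begin{remark}
The friction vanishes before the temperature. The proof gives no rate in
$\gamma$, and so does not reach the crossover between Kramers' two
formulae. The wall is also essential to it. We do not know whether
Theorem \ref{t1} holds without a wall for a generic confining potential
of class $C^2$.
\end{remark}

\section{Proof of Theorem \ref{t2}}
\label{sec7}

The argument is a variant of the reduction to first integrals in
\cite{BHN,CKRZ,BvR}. In this section, norms and scalar products are
those of $L^2(\mu)$. Let $P^\gamma_t$ be the semigroup of $X$, and let
$\mc L_a$ be the skew-adjoint generator of the unitary group $P^0_t$.
Let $\mc L_s=\epsilon\Delta_p-p\cdot\nabla_p$, the self-adjoint operator
associated to the form
\[
\mc D(f)\;=\;\epsilon\int|\nabla_pf|^2\,d\mu\;.
\]
Denote by $\mc I$ the space of invariant functions $f\in L^2(\mu)$ with
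$\mc D(f)<\infty$.

\begin{lemma}
\label{l7}
The space $\mc I$ consists of the functions $g\circ\pi$ with $g$ in the
domain of $\bar{\mc D}$, and $\mc D(g\circ\pi)=\bar{\mc D}(g)$.
\end{lemma}

\begin{proof}
By Theorem \ref{t1} and Assumption W, every $f\in\mc I$ is of the form
$g\circ\pi$. Conversely, all such functions are invariant. For a.e.\
$q\in\mc W_k$, $f(q,\cdot)$ is a radial Sobolev function of $p$, hence
locally absolutely continuous in $|p|>0$. Letting $U(q)$ decrease to
$h_k$, we see that $g$ is locally absolutely continuous on
$(h_k,H]\cup I_3$, the vertex included. Finally,
$\nabla_p(g\circ\pi)=g'(\mc H)\,p$, and the identity of the forms
follows from the coarea formula, because
$\int_{|p|=R}|p|\,d\sigma=n\,{\rm vol}\{|p|<R\}$.
\end{proof}

We identify $L^2(\bar\mu)$ with a subspace of $L^2(\mu)$, and denote by
$\bar P_t$ the semigroup of $\bar X$.

\begin{lemma}
\label{l8}
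For $g\in L^2(\bar\mu)$ and $t\ge0$,
$P^\gamma_{t/\gamma}\,g\to\bar P_t\,g$ in $L^2(\mu)$ as $\gamma\to0$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$, and let
$u_\gamma=\int_0^\infty e^{-\lambda t}P^\gamma_{t/\gamma}\,g\,dt$. We
claim that, for all $\phi\in\mc I$,
\begin{equation}
\label{res}
\lambda\|u_\gamma\|^2+\mc D(u_\gamma)\;\le\;\<g,u_\gamma\>\;,\qquad
\lambda\<u_\gamma,\phi\>+\mc D(u_\gamma,\phi)\;=\;\<g,\phi\>\;.
\end{equation}
The process $X^h$ defined by \eqref{kick} has generator
$\mc L_a-\gamma R_h^2$, where $R_h=[(1-e^{h\mc L_s})/h]^{1/2}$ is
bounded. Let $u^h=(\lambda-\gamma^{-1}\mc L_a+R_h^2)^{-1}g$. As
$\mc L_a$ is skew-adjoint and $\mc L_a\phi=0$,
\[
\lambda\|u^h\|^2+\|R_hu^h\|^2=\<g,u^h\>\;,\qquad
\lambda\<u^h,\phi\>+\<R_hu^h,R_h\phi\>=\<g,\phi\>\;.
\]
By the proof of Lemma \ref{l1}, $u^h\to u_\gamma$ as $h\to0$. By the
spectral theorem, $R_h\psi\to(-\mc L_s)^{1/2}\psi$ whenever
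$\mc D(\psi)<\infty$. Since $R_hu^h$ is bounded, it follows that
$\mc D(u_\gamma)<\infty$ and that $R_hu^h$ converges weakly to
$(-\mc L_s)^{1/2}u_\gamma$. This proves \eqref{res}.

Let $u$ be a weak limit point of $u_\gamma$, as $\gamma\to0$, for the
norm $(\lambda\|\cdot\|^2+\mc D)^{1/2}$. Fix $s>0$. By stability of
regular trajectories, $P^\gamma_s\to P^0_s$ strongly. As these operators
are contractions and the limit is unitary, their adjoints converge
strongly as well. On the other hand,
$\|P^\gamma_su_\gamma-u_\gamma\|\le2\gamma s\|g\|$. Hence $P_s^0u=u$,
that is, $u\in\mc I$.

By \eqref{res}, $\lambda\<u,\phi\>+\mc D(u,\phi)=\<g,\phi\>$ for all
$\phi\in\mc I$. By Lemma \ref{l7}, this means that
$u=\int_0^\infty e^{-\lambda t}\bar P_tg\,dt$. Taking $\phi=u$ and using
the inequality in \eqref{res},
\[
\limsup_{\gamma\to0}\big\{\lambda\|u_\gamma\|^2+\mc D(u_\gamma)\big\}
\;\le\;\<g,u\>\;=\;\lambda\|u\|^2+\mc D(u)\;,
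\]
so that the convergence is strong. By the Trotter--Kato theorem
\cite[Chapter 1, Section 6]{EK}, strong convergence of the resolvents on
$L^2(\bar\mu)$ implies that of the semigroups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By approximation in total variation, assume that the initial density is
bounded. Lemma \ref{l8} and the Markov property give the convergence of
the finite-dimensional distributions. By \eqref{ito}, stationarity and
Burkholder's inequality, for $|t-s|\le1$,
\[
\bb E_\mu\big[\,|\mc H(X_{t/\gamma})-\mc H(X_{s/\gamma})|^4\,\big]
\;\le\;C\,|t-s|^2\;,
\]
with $C$ independent of $\gamma$. The path $\pi(X)$ changes edge only
through the vertex. Its oscillation in $\bb G$ over any interval is thus
at most twice that of the energy. Tightness follows from Kolmogorov's
criterion.
\end{proof}

\section{Proof of Theorem \ref{t3}}
\label{sec8}

Denote by $\mc R$ the right-hand side of \eqref{capl}. It is the
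resistance, for the form \eqref{form}, between the points $a_1\in I_1$
and $a_2\in I_2$. Let $\mf h$ be the equilibrium potential of $\bar X$
between $\pi(\mc A_1)$ and $\pi(\mc A_2)$. It equals $1$ on $[h_1,a_1]$
and $0$ on $[h_2,a_2]$, it is constant on $I_3$, and
\begin{equation}
\label{hp}
|\mf h'(E)|\;=\;\frac Z{n\,\epsilon\,\mc R}\,
\frac{e^{E/\epsilon}}{\Gamma_k(E)}\quad\text{on }(a_k,H)\subset I_k\;,
\quad k=1,2\;.
\end{equation}

\begin{lemma}
\label{l9}
As $\gamma\to0$, $\gamma^{-1}\Cap_\gamma\to1/\mc R$ and
$\bb P_\mu[\mc L]\to\int\mf h\,d\bar\mu$.
\end{lemma}

\begin{proof}
Cutting a time interval in two lowers the number of passages by at most
one. By stationarity, the limit defining $\Cap_\gamma$ therefore exists,
and
\begin{equation}
\label{add}
\bb E_\mu[\mc N_{T/\gamma}]\;\le\;\frac T\gamma\,\Cap_\gamma
\;\le\;\bb E_\mu[\mc N_{T/\gamma}]+1\;.
\end{equation}
Let $\bar{\mc N}_T$ be the number of passages of the stationary process
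$\bar X$ in $[0,T]$. Almost surely, $\bar X$ has no local extremum at
the points $a_1$, $a_2$, and is not there at times $0$, $T$. The number
of passages is continuous at such paths. By Theorem \ref{t2},
$\mc N_{T/\gamma}$ converges in law to $\bar{\mc N}_T$.

Each passage contains an upcrossing of $[a_1,H]$ by the energy. Thus
$(H-a_1)\,\mc N_{T/\gamma}$ is bounded by $a_1-\inf\mc H$ plus the
integral of a predictable $\{0,1\}$-valued process against
$d\mc H(X_t)$. By \eqref{ito} and stationarity, $\mc N_{T/\gamma}$ is
bounded in $L^2$ uniformly in $\gamma$. Hence
$\bb E_\mu[\mc N_{T/\gamma}]\to\bb E[\bar{\mc N}_T]$.

The mean commute time between two points of a diffusion on a finite tree
is their resistance times the total mass of the speed measure. Here it
equals $\mc R$, and the renewal theorem gives
$\bb E[\bar{\mc N}_T]/T\to1/\mc R$. The first claim follows from
\eqref{add} by letting $\gamma\to0$ and then $T\to\infty$.

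The event $\mc L$ is determined by the path on $[-T/\gamma,0]$, unless
this path avoids $\mc A_1\cup\mc A_2$. By Theorem \ref{t2} and the
recurrence of $\bar X$, the latter event has vanishing probability as
$\gamma\to0$ and then $T\to\infty$. By the same continuity as above,
$\bb P_\mu[\mc L]$ converges to the corresponding probability for
$\bar X$. By reversibility, this is $\int\mf h\,d\bar\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Lemma \ref{l9} gives \eqref{capl}, and shows that $\gamma\,\mc T_\gamma$
converges to $\mc R\int\mf h\,d\bar\mu$. As $\Gamma_k$ is continuous and
positive on $[a_k,H]$,
\[
\mc R\;=\;[1+o_\epsilon(1)]\;\frac Zn\,
\Big(\frac1{\Gamma_1(H)}+\frac1{\Gamma_2(H)}\Big)\,e^{H/\epsilon}\;.
\]
By \eqref{hp}, $1-\mf h$ on $I_1$ and $\mf h$ on $I_2$ are bounded by
$Ce^{(E-H)/\epsilon}$. Since the phase volume grows polynomially, the
integral of $e^{-\mc H/\epsilon}$ over $\{\mc H\ge H\}$ is
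$O(e^{-H/\epsilon})$. Therefore
\[
Z\int\mf h\,d\bar\mu\;=\;Z_1+O(e^{-H/\epsilon})
\;=\;[1+o_\epsilon(1)]\,Z_1\;,
\]
where we used $h_1<H$. Multiplying the last two estimates gives
\eqref{time}.
\end{proof}

\end{document}
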